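# Sharp bounds for proper orientations of sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An orientation of a graph is proper if adjacent vertices have different out-degrees. The proper orientation number $\vec\chi(G)$ is the least maximum out-degree of a proper orientation of $G$. Let $k=\lceil \mathrm{mad}(G)/2\rceil\ge 1$, where mad is the maximum average degree. We prove that $\vec\chi(G)\le 6k-2$, which is best possible for every $k$. No linear bound was known. We also prove that $\vec\chi(G)\le k+6\chi(G)-7$, which answers a question of Chen, Mohar and Wu. Finally, we show that the largest proper orientation number of an outerplanar graph is exactly 7, and we lower the bound for planar graphs from 14 to 12.

## 1. Introduction

Graphs are finite and simple, and $G$ always has at least one edge. We use out-degrees. Reversing all arcs gives the equivalent in-degree definition of [1, 2]. Put
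$$k(G)=\lceil \mathrm{mad}(G)/2\rceil .$$
By Hakimi's theorem [7], $k(G)$ is the least maximum out-degree of an orientation of $G$, proper or not. So $\vec\chi(G)\ge k(G)$, and the basic problem is to find how much properness costs. Three questions have guided work on this problem.

**Is $\vec\chi$ bounded by a function of $k$?** This was asked by Araujo, Cohen, de Rezende, Havet and Moura [4]. Chen, Mohar and Wu [6] proved the best previous bound, $O(k\log k/\log\log k)$.

**Is $\vec\chi-k$ at most linear in the chromatic number $r$?** This is Question 7.3 of [6], where the bound $O(r\log r/\log\log r)$ is proved. The difference is at most 3 for $r=2$ [6], and at most 7 for $r=3$ by a result of Wang, Wang and Yu [8]. They also showed that it can be as large as $\lfloor 5r/2\rfloor-2$. Wu and Lu [9] proved that $\vec\chi-k$ is $O(t+1)$ if the vertex set splits into three parts, each inducing maximum degree at most $t$.

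**How large is $\vec\chi$ on outerplanar and planar graphs?** Araujo, Havet, Linhares Sales and Silva [5] proved the bound 7 for cacti and asked for a bound on all outerplanar graphs. Ai, Gerke, Gutin, Shi and Taoqiu [2] proved the bound 4 for triangle-free bridgeless outerplanar graphs. The general bounds 10 for outerplanar graphs and 14 for planar graphs are due to [6]. The former was lowered to 9 in [8]. The best lower bounds are 7 and 10 respectively [5].

We determine the exact extremal function in the first question, answer the second, and settle the outerplanar case of the third.

**Theorem 1.** *Every graph satisfies $\vec\chi(G)\le 6k(G)-2$. Equality is attained for every value $k(G)\ge1$.*

**Theorem 2.** *Every graph satisfies $\vec\chi(G)\le k(G)+6\chi(G)-7$.*

**Theorem 3.** *Every graph satisfies $\vec\chi(G)\le 2k(G)+2\chi(G)-2$. In particular, every planar graph satisfies $\vec\chi(G)\le 12$.*

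**Theorem 4.** *Every outerplanar graph satisfies $\vec\chi(G)\le 7$, and this is best possible.*

The planar bound uses $k(G)\le3$ and the Four Colour Theorem. Theorem 3 also gives $\vec\chi(G)\le 4d$ for $d$-degenerate graphs, and hence for graphs of treewidth $d$. Theorem 1 implies the bound $O(\sqrt g)$ for graphs of genus $g\geq1$, conjectured in [6] and proved in [9]. Its proof also gives a polynomial-time 6-approximation algorithm for $\vec\chi$ on all graphs.

The upper bounds are the new results. Sharpness comes from the following known construction.

**Proposition** ([5]; see also [3]). *For every $r\ge2$ there is a graph $G_r$, all of whose blocks are copies of $K_r$, with $\vec\chi(G_r)\ge 3r-2$.*

The graph $G_3$ is outerplanar, so Theorem 4 is sharp. For Theorem 1, root each component of $G_{2k}$ at a vertex. In each block, direct all edges at the vertex nearest the root towards that vertex, and put a regular tournament on the other $2k-1$ vertices. All out-degrees are at most $k$. Thus $k(G_{2k})\le k$, while $\vec\chi(G_{2k})\ge 6k-2$.

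**Method.** We use the framework of Chen, Mohar and Wu [6]. Out-degrees are assigned from the largest downwards, guided by a fixed orientation of small out-degree. The initial pass through the colour classes, and the use of Hall's theorem on an extremal independent set, also come from [6].

The main new tool is Lemma 6, a sufficient condition for completing a partial orientation. The condition is an invariant, so we never need to bound the number of steps in the completion. A precursor is the observation of Wu and Lu [9] that a vertex in a part of bounded degree can be made, at each step, either to make progress or to lose a neighbour in its part.

## 2. The completion lemma

### Positions and moves

Fix an integer $L$, the bound to be proved. A *position at level* $j\le L$ consists of a set $R\subseteq V(G)$ of *active* vertices and an orientation of all edges not in $G[R]$. Vertices outside $R$ are *finished*. We require that:

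- every finished vertex has out-degree in $\{0\}\cup\{j+1,\dots,L\}$;
- adjacent finished vertices have different out-degrees.

Unless stated otherwise, we start at level $L$ with $R=V(G)$. A position with $R=\emptyset$ is a proper orientation with maximum out-degree at most $L$.

For an active vertex $v$, let $q(v)$ be the number of edges already directed out of $v$. Its *potential* and *excess* are
$$p(v)=q(v)+\deg_{G[R]}(v),\qquad x(v)=p(v)-j .$$
An active vertex is *eligible* if $x(v)\ge0$, *heavy* if $x(v)>0$, and *light* if $x(v)\le0$.

A *move* chooses an independent set $A$ of eligible vertices, possibly empty. Each $a\in A$ *skips* exactly $x(a)$ of its active neighbours and *serves* all the others. Edges are directed from $a$ to the neighbours it serves, and towards $a$ from those it skips. The vertices of $A$ become finished, with out-degree $j$.

The result is a position at level $j-1$. Here we use that a vertex of out-degree 0 never has the same out-degree as a neighbour. For $v\in R\setminus A$, the new values are
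$$x'(v)=x(v)+1-\#\{a\in A: a\text{ serves }v\},\qquad q'(v)=q(v)+\#\{a\in A: a\text{ skips }v\}. \tag{1}$$
In particular, potentials never increase, and a vertex that is not eligible is light after the move.

### Choosing the independent set

**Lemma 5.** *Let $H$ be an $r$-colourable graph and let $\rho:V(H)\to\mathbb Z$ be injective. There are an independent set $A$ and a map $m:V(H)\setminus A\to A$ such that:*

*(a) $m(v)$ is a neighbour of $v$, and $|m^{-1}(a)|\le r-1$ for all $a\in A$;*

*(b) if $v\notin A$ has exactly one neighbour $a$ in $A$, then $\rho(a)>\rho(v)$.*

*Proof.* Choose a largest independent set $A$, and subject to this maximize $\sum_{a\in A}\rho(a)$. Exchanging $a$ for $v$ proves (b).

Let $V_1,\dots,V_r$ be the colour classes. For $S\subseteq V_i\setminus A$, the set $(A\setminus N(S))\cup S$ is independent. Hence $|N(S)\cap A|\ge|S|$. By Hall's theorem, $V_i\setminus A$ can be matched into $A$. These $r$ matchings define $m$. No vertex of $A$ is used by the matching for its own colour class, so (a) holds. ∎

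### The invariant

**Lemma 6 (completion lemma).** *Consider a position at a nonnegative level in which $G[R]$ is $r$-colourable, where $r\ge2$. Suppose that some spanning subgraph of $G[R]$ has an orientation $Q$ such that*
$$d_Q^-(v)-d_Q^+(v)\ \ge\ 2x(v)+r-2\qquad\text{for every heavy vertex }v. \tag{2}$$
*Then the position extends to a proper orientation of $G$ with maximum out-degree at most $L$.*

The digraph $Q$ is auxiliary. The final orientation need not agree with it.

*Proof.* Deleting the arcs of a directed cycle does not change $d_Q^--d_Q^+$, so we may assume that $Q$ is acyclic. Choose a bijection $\rho:R\to\{1,\dots,|R|\}$ that increases along every arc of $Q$. Apply Lemma 5 to the subgraph of $G$ induced by the eligible vertices, obtaining $A$ and $m$.

Every heavy $a\in A$ satisfies
$$d_Q^-(a)\ge 2x(a)+r-2\ge x(a)+r-1.$$
We may therefore let $a$ skip $x(a)$ of its in-neighbours in $Q$ that lie outside $m^{-1}(a)$. The other vertices of $A$ have excess 0 and skip nobody. This defines a move. We claim that (2) holds afterwards, with $Q-A$ in place of $Q$.

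Every eligible $v\notin A$ is served by $m(v)$. By (1), light vertices that remain active therefore remain light.

Now let $v\notin A$ be heavy, and consider
$$\Phi(v)=d_Q^-(v)-d_Q^+(v)-2x(v).$$
Lowering the level changes $\Phi(v)$ by $-2$. Each neighbour $a\in A$ of $v$ makes a further contribution:

- If $a\to v$ is an arc of $Q$, then $a$ serves $v$, and the contribution is $-1+2=1$.
- If the edge $av$ is not used by $Q$, then $a$ serves $v$, and the contribution is $2$.
- If $v\to a$ is an arc of $Q$, the contribution is $1$ if $a$ skips $v$, and $3$ if $a$ serves $v$.

If $v$ has at least two neighbours in $A$, their contributions total at least 2. Otherwise its only neighbour in $A$ is $a=m(v)$. This vertex serves $v$, and Lemma 5(b) shows that $a\to v$ is not an arc of $Q$. So the contribution is again at least 2. Thus $\Phi(v)$ does not decrease, which proves the claim.

Repeat until the level is $-1$. An active vertex would then have $x(v)=p(v)+1>0$ and $d_Q^-(v)\le p(v)$, contradicting (2). Hence $R=\emptyset$. ∎

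## 3. Proofs of Theorems 3 and 1

In this section and the next, let $k=k(G)$ and fix an orientation $D$ of $G$ with maximum out-degree at most $k$.

Call a move *aligned* if each $a\in A$ skips only in-neighbours of $a$ in $D$. After any sequence of aligned moves from the initial position, every arc leaving an active vertex $v$ is an arc of $D$. Hence
$$q(v)+d^+_{D[R]}(v)\le k, \tag{3}$$
and consequently
$$d^-_{D[R]}(v)\ge p(v)-k=x(v)+j-k. \tag{4}$$
So at any level $j\ge k$, every independent set of eligible vertices can be finished by a further aligned move.

Call a move *dominating* if $A$ is maximal among independent sets of eligible vertices.

**Lemma 7.** *Suppose that an active vertex $v$ is not eligible at some move, and that all later moves are dominating. Then $x(v)\le q(v)$ after that move, for as long as $v$ stays active.*

*Proof.* After any move at which $v$ is not eligible, $x(v)\le 0\le q(v)$. If $v$ is eligible at a dominating move and stays active, then it has a neighbour in $A$. If this neighbour serves $v$, then $x(v)$ does not increase. If it skips $v$, then $q(v)$ increases by at least 1 and $x(v)$ by at most 1. ∎

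**Lemma 8.** *Let $r\ge2$. Consider a position at level $2k+r-2$ in which $G[R]$ is $r$-colourable and every heavy vertex satisfies (3) and $x(v)\le q(v)$. Then $\vec\chi(G)\le L$.*

*Proof.* Take $Q=D[R]$. For a heavy vertex $v$,
$$
\begin{aligned}
d_Q^-(v)-d_Q^+(v)&=p(v)-q(v)-2d_Q^+(v)\\
&\ge p(v)+q(v)-2k\\
&=x(v)+q(v)+r-2\ \ge\ 2x(v)+r-2 .
\end{aligned}
$$
Apply Lemma 6. ∎

**Proof of Theorem 3.** Let $V_1,\dots,V_r$ be the classes of a proper colouring with $r=\chi(G)$, and put $L=2k+2r-2$. Make $r$ aligned dominating moves, choosing $A$ in move $i$ to contain all eligible vertices of $V_i$.

A vertex of $V_i$ that is still active was not eligible at move $i$. By Lemma 7, it satisfies $x(v)\le q(v)$. The level is now $2k+r-2$, so Lemma 8 applies. ∎

When $\chi(G)\le 2k$, this already gives Theorem 1. In general, we first turn a few vertices into sinks.

**Proof of Theorem 1.** Repeatedly delete a vertex of degree at most $2k-1$, and let $K$ be the set that remains, possibly empty. The graph $G[K]$ has no vertex of degree below $2k$, and $\mathrm{mad}(G)\le2k$. So $G[K]$ is $2k$-regular. It has $k|K|$ edges, and therefore no arc of $D$ leaves $K$.

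Let $Z$ contain one vertex from each component of $G[K]$. This set is independent. Order $V(G)\setminus Z$ as follows. First list $K\setminus Z$ by non-increasing distance from $Z$ in $G[K]$. Then list the deleted vertices in reverse order of deletion.

Every vertex has at most $2k-1$ earlier neighbours. For a vertex of $K\setminus Z$, this holds because one of its $2k$ neighbours in $K$ is closer to $Z$. In particular, $G-Z$ is $2k$-colourable.

Put $L=6k-2$. Start at level $L$ with $R=V(G)\setminus Z$ and all edges at $Z$ directed into $Z$. Make $2k$ dominating moves. In each, scan the vertices in order, and put an eligible vertex into $A$ unless an earlier neighbour is already in $A$. Each $a\in A$ may skip only in-neighbours in $D$ that lie outside $K$.

We check that these moves are possible.

- If $a\notin K$, all arcs already leaving $a$ belong to $D$, including those to $Z$. So (3) and (4) hold for $a$. All its in-neighbours in $D$ lie outside $K$, so it has at least $p(a)-k$ neighbours that it may skip.
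- If $a\in K$, it is never skipped, so all arcs already leaving $a$ go to $Z$. It may skip any active neighbour outside $K$, and there are at least $p(a)-2k$ of these.

The moves take place at levels $j\ge4k-1\ge2k$. In both cases there are therefore at least $x(a)$ choices.

Let $v$ be active after the $2k$ moves. At each move where $v$ was eligible, an earlier neighbour of $v$ became finished. There are at most $2k-1$ such neighbours, so at some move $v$ was not eligible.

If $v\in K$, then from that move on it remains light, since it is served whenever it is eligible. If $v\notin K$, then it satisfies (3), and $x(v)\le q(v)$ by Lemma 7. The level is now $4k-2$, so Lemma 8 applies with $r=2k$. Sharpness was shown in Section 1. ∎

## 4. Proof of Theorem 2

We pass through the colour classes twice. The first pass bounds the excesses. The second ensures that each heavy vertex has few heavy in-neighbours.

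Let $V_1,\dots,V_r$ be the classes of a proper colouring with $r=\chi(G)\ge2$, and put $L=k+6r-7$. All moves below are aligned, and in-neighbours are taken in $D$.

**First pass.** For $i=1,\dots,r$, move $i$ finishes exactly the eligible vertices of $V_i$. After move $i$, all active vertices of $V_i$ are light. By (1), after any move $t\ge i$,
$$x(v)\le t-i\qquad\text{for all active }v\in V_i. \tag{5}$$

**Second pass.** For $i=1,\dots,r-1$, make move $r+i$ as follows. Let $F_i$ be the set of heavy vertices of $V_i$ that currently have at least $r-1$ heavy in-neighbours. Form $A$ from $F_i$ by adding vertices of excess 0 for as long as this preserves independence.

By (5), each $a\in F_i$ has $x(a)\le r-1$. Let it skip $x(a)$ heavy in-neighbours. The other vertices of $A$ skip nobody.

In these moves no light vertex is skipped, and every vertex of excess 0 outside $A$ has a neighbour in $A$. Hence no light vertex becomes heavy during the second pass.

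**Completion.** After the $2r-1$ moves, the level is $k+4r-6$. Let $v\in V_i$ be heavy. It was heavy throughout the second pass, so $i\le r-1$. Since $v\notin F_i$, it had at most $r-2$ heavy in-neighbours at move $r+i$, and this is still true. Also $x(v)\le2r-2$ by (5).

Let $Q$ consist of the arcs of $D$ from light vertices to heavy vertices. Then $d_Q^+(v)=0$, and (4) gives
$$d_Q^-(v)\ \ge\ x(v)+(4r-6)-(r-2)\ =\ x(v)+3r-4\ \ge\ 2x(v)+r-2 .$$
Lemma 6 completes the proof. ∎

## 5. Proof of Theorem 4

Let $G$ be outerplanar. We may assume that it has at least three vertices. Let $M$ be a maximal outerplanar graph containing $G$ as a spanning subgraph.

Start with an edge $v_1v_2$ of the outer cycle of $M$ and add the triangles of $M$ one at a time, each along an existing edge. This orders the vertices so that each $v_i$ with $i\ge3$ has exactly two earlier neighbours in $M$, and these are adjacent in $M$.

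Call the earlier $M$-neighbours of a vertex its *parents*. The latest is its *near parent*, and the other, if there is one, is its *far parent*. Define *near* and *far children* correspondingly. A parent or child is *real* if the joining edge belongs to $G$. We use three facts:

- The far parent of a vertex is a parent of its near parent.
- No two vertices have the same pair of parents. Indeed, each edge of $M$ lies in at most two triangles, and $v_1v_2$ lies in only one.
- Consequently, a vertex has at most two near children. If it has two, their far parents are its own two parents.

Put $L=7$. The *colour* of a finished vertex is its out-degree. We make four moves and then apply Lemma 6.

### Levels 7, 6 and 5

At each of these levels, scan the vertices in order, and put an eligible vertex into $A$ unless a real parent is already in $A$. Vertices of $A$ skip only far children.

Under this rule, an active vertex has at most one outgoing arc, and this arc goes to its far parent. Thus all but at most four of the edges counted by $p(a)$ join $a$ to active far children, and the moves are possible.

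We are now at level 4.

**Claim 1.** *A heavy vertex $v$ has $p(v)=5$ and has a parent of colour 5. If it has an active parent, that parent is its near parent.*

*Proof.* If $v$ was eligible at level $i\in\{5,6,7\}$, then it has a real parent of colour $i$. It was eligible at level 5, since potentials never increase.

Suppose that $p(v)\ge6$. Then $v$ has real parents of colours 5 and 6. So it was not eligible at level 7, which means $\deg_G(v)\le6$. Its near parent served it, giving $p(v)\le5$, a contradiction.

Finally, suppose that the near parent of $v$ is real and has colour 5. It served $v$ at level 5, so $v$ had potential at least 6 before that move. Then $v$ was eligible at level 6, and both its parents are finished. Hence, if $v$ has an active parent, its parent of colour 5 is the far one. ∎

### The move at level 4

From now on, *active*, *eligible*, *heavy* and *light* refer to the position just before this move.

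Call an active vertex *exceptional* if it has two heavy real children. Scan the vertices in order, and put an eligible, non-exceptional vertex into $A$ unless a real parent is already in $A$.

Suppose that $v$ is exceptional. By Claim 1, its two heavy real children are near children whose far parents have colour 5. So both parents of $v$ are finished. It follows that a vertex with an active parent is never exceptional. In particular, the two heavy real children of $v$ are not exceptional, and neither has a parent in $A$. Therefore
$$\text{every exceptional vertex has two real children in }A. \tag{6}$$

Each heavy $u\in A$ must skip one neighbour. Call a near child $y$ of $u$ *risky* if either

- $y$ is a heavy real child of $u$, or
- $y$ is not a real child of $u$, and the far parent of $y$ belongs to $A$.

**Claim 2.** *Every heavy $u\in A$ has an active real child $c(u)$ of one of the following kinds:*

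*(i) a far child whose near parent is not a risky near child of $u$;*

*(ii) a near child whose far parent is an active real parent of $u$.*

*Proof.* Suppose not. Then each active real child of $u$ is a near child, or has parents $u$ and $y$ for some risky near child $y$. Thus a near child $y$ accounts for at most two active real children of $u$: itself and, only if $y$ is risky, one far child.

First suppose that $u$ has an active real parent $z$. Then $z\notin A$. A near child of $u$ with far parent $z$ is not heavy, by Claim 1, and so is not risky. It is not an active real child either, since (ii) fails. It therefore accounts for no active real children. Hence $u$ has at most two active real children, and $p(u)\le4$. This is a contradiction.

So $u$ has no active real parent. Since $p(u)=5$ and $q(u)\le1$, it has at least four active real children. It must then have two near children that are both real and risky. Both are heavy, so $u$ is exceptional, contrary to $u\in A$. ∎

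Make the move in which each heavy $u\in A$ skips $c(u)$. We record two properties.

First, in both (i) and (ii) the far parent of $c(u)$ is active. So $c(u)$ is light by Claim 1, and it had no outgoing arc before the move.

Second, no vertex is skipped twice in this move. Otherwise both its parents would lie in $A$ and its near parent would have used (ii). The two parents would then be adjacent in $G$.

Let $B$ be the set of unfinished vertices with potential at least 4 after the move.

**Claim 3.** *The set $B$ is independent in $G$. After the move, every vertex of $B$ has potential exactly 4 and at most one outgoing arc.*

*Proof.* Let $v\in B$. It was eligible, with potential at most 5. Vertices of $A$ serve their active real parents, so $v$ is not exceptional, by (6). Hence $v$ has a real parent $u\in A$. There are two types.

*Type H: $v$ is heavy.* Then $u$ is its near parent, and its far parent has colour 5. It is not skipped, so all its neighbours in $A$ serve it. Since $v\in B$, its only neighbour in $A$ is $u$.

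*Type L: $v$ is light.* Then nobody serves $v$. So $v=c(u)$, and again its only neighbour in $A$ is $u$.

In both cases the new potential is 4 and there is at most one outgoing arc. Also, no vertex of $B$ has a real child in $A$.

Suppose that $v,y\in B$ are adjacent, with $y$ a parent of $v$. Both parents of a vertex of type H are finished after the move. So $v$ has type L, say $v=c(u)$, and its parents are $u$ and $y$.

If $u$ used (ii), then $u$ is a real child of $y$ in $A$, which is impossible. So $u$ used (i). Thus $y$ is the near parent of $v$, and $u$ is a parent of $y$. We show that $y$ is a risky near child of $u$, contradicting (i).

If $y$ has type H, then its only active parent is its near parent, which is real. This parent is $u$, so $y$ is risky.

If $y$ has type L, then $y=c(u')$ for some $u'\in A$. Here $u'\ne u$, since $c(u)=v$. The parents of $y$ are therefore $u$ and $u'$. The only neighbour of $y$ in $A$ is $u'$, so $y$ is not a real child of $u$. The vertex $u'$ did not use (ii), because $u$ and $u'$ are not adjacent in $G$. Hence $u'$ is the far parent of $y$, and $y$ is again a risky near child of $u$. ∎

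### Completion

At level 3, the vertices of positive excess are exactly those of $B$. By Claim 3, each has excess 1 and at least three unfinished neighbours, none in $B$. Let $Q$ consist of all unoriented edges at $B$, directed towards $B$. For $v\in B$,
$$d_Q^-(v)-d_Q^+(v)\ge3=2x(v)+1 .$$
Outerplanar graphs are 3-colourable, so Lemma 6 with $r=3$ gives $\vec\chi(G)\le7$. The graph $G_3$ shows that this is sharp. ∎

## 6. Algorithms and remaining questions

The proofs give polynomial-time algorithms, provided that a proper $r$-colouring is supplied in Theorems 2 and 3, with $r$ replacing $\chi(G)$ in the bounds. Only Lemma 5 needs comment, and it does not require a maximum independent set.

Start with any independent set $A$. If one of the Hall conditions in its proof fails, find a violating set $S$ by bipartite matching and replace $A$ by $(A\setminus N(S))\cup S$. If (b) fails, exchange the two vertices. Each step lexicographically increases $(|A|,\sum_{a\in A}\rho(a))$. The ranks in Lemma 6 lie between 1 and $n=|V(G)|$, so there are $O(n^3)$ steps.

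The proof of Theorem 1 constructs its own colouring, and $D$ can be found by network flows. Since $\vec\chi(G)\ge k(G)$, this gives a polynomial-time 6-approximation algorithm for $\vec\chi$.

Three constants remain undetermined:

- The maximum of $\vec\chi$ over planar graphs is 10, 11 or 12.
- The maximum over graphs of treewidth 2 is 7 or 8.
- The best coefficient $c$ in a bound $\vec\chi\le k+c\chi+O(1)$ lies between $5/2$ and $6$.
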